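# Noise near a Saddle-Node Loop: a One-Quarter Law for Driven Interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain wall with an internal phase can be either pinned or running when the force lies between a homoclinic value $f_H$ and a saddle-node value $f_S$. Barnes, Eckmann, Giamarchi and Lecomte argued that weak noise selects a third force $f_T$ at which the velocity jumps, and they estimated it heuristically. We prove two-sided bounds on the mean velocity of a stochastic differential equation, in any dimension, near an orbit that returns to a saddle-node along its strong stable manifold. The bounds are explicit and uniform in the noise and the parameters. They show that $(f_S-f_T)/(f_S-f_H)\to1/4$ as the bistable interval closes, which corrects the earlier estimate. They also give the height and the thermal profile of the jump. We verify the hypotheses for the domain wall at every damping, and for a massive particle in a tilted periodic potential.

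## 1. Introduction

### 1.1 Physical motivation

The position $r$ and phase $\phi$ of a rigid magnetic domain wall obey

$$\alpha\dot r-\dot\phi=f-\cos r+\eta_1,\qquad \alpha\dot\phi+\dot r=-\tfrac12K\sin2\phi+\eta_2, \tag{1}$$

where $\eta_1,\eta_2$ are independent white noises of intensity $2\alpha T$ [1, 2]. We study the mean velocity $\bar v=\lim_{t\to\infty}r(t)/t$.

At $T=0$ a pinned state exists up to $f_S=1$. For suitable $K$, a running state is born in a homoclinic bifurcation at $f_H<f_S$. The same happens for the massive particle

$$\ddot r+\alpha\dot r=f-\cos r+\eta_1. \tag{2}$$

It was observed in [1, 2] that weak noise replaces the hysteresis by a jump at an intermediate force $f_T$. In terms of the normal form $\dot x=\epsilon x+x^2$, Proposition 5.1 of [1] places the jump near the root of

$$\epsilon^3=6A^2(\epsilon_H-\epsilon)^2, \tag{3}$$

for small $\epsilon$ and weak noise. The derivation is heuristic, and the constant $A$ is not determined. With $A$ fixed, (3) gives $\epsilon_T/\epsilon_H\to1$ as $\epsilon_H\to0$. We prove that the limit is $1/2$.

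### 1.2 Mathematical motivation

The lines $f_H$ and $f_S$ meet at a *saddle-node loop*, whose deterministic unfolding is due to Schecter [3]. Purrello et al. [4] studied the scaling of $f_H$ at this point for (2) at $T=0$.

With noise, Freidlin–Wentzell theory [5] characterizes the jump by the equality of two quasipotentials, but does not evaluate them. For (2), analytic results are available at low friction [6, 7]. The scaling theory of a noisy saddle-node [8, 9] covers reinjection far upstream of the bottleneck, where there is no bistability.

Our comparison process is the quadratic integrate-and-fire model with reset. It is the standard reduced model for this bifurcation [10], and its first-passage integrals are classical [8, 11]. Bounding stationary averages with test functions is also standard [12]. What is new here is a rigorous reduction to that model which remains valid when the velocity is exponentially small, together with the laws that follow from it.

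## 2. Results

In physical terms, as the bistable interval closes:

- *The jump lies one quarter of the way from $f_S$ to $f_H$.*
- *The velocity just above the jump is $1/\log3$ times the velocity at $f_S$.*
- *The rescaled force-velocity curves converge to one explicit family, which does not depend on the damping.*

To state this precisely, put

$$\mathcal T(\nu,\xi,D)=\frac1D\int_\xi^\infty\!dx\int_{-\infty}^x\!dz\;e^{(U(x)-U(z))/D},\qquad U(x)=\nu x-\frac{x^3}3, \tag{4}$$

and $\mathcal T_0(q)=\int_1^\infty dx/(x^2-q)$ for $q<1$.

**Theorem 2.1.** *For every $\alpha>0$ there is a $K_c>0$ with the following properties. For $K<K_c$ close to $K_c$, the noiseless system (1) has a homoclinic orbit winding once in $r$ and not in $\phi$, at a force $f_H=1-\Delta$. Here $\Delta>0$, and $\Delta\to0$ as $K\uparrow K_c$. Set*

$$q=\frac{1-f}{\Delta},\qquad \vartheta=\frac{T}{\sqrt2\,\Delta^{3/2}},\qquad \hat v=\frac{\alpha\,\bar v}{\pi\sqrt{2\Delta}},$$

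*and let $|q|\le2$. There is a constant $C=C(\alpha)$ such that:*

*(a) Fix $K$ and let $T\to0$. If $q\ge\frac14+C\sqrt\Delta$, then $\limsup T\log\bar v<0$. If $q\le\frac14-C\sqrt\Delta$, then $\limsup|\hat v\,\mathcal T_0(q)-1|\le C\Delta^{1/4}$.*

*(b) Fix $q$, and let $K\uparrow K_c$ with $\vartheta\to\vartheta_0<\infty$. If $\vartheta_0>0$, then $\hat v\to1/\mathcal T(q,1,\vartheta_0)$. If $\vartheta_0=0$, then $\hat v\to1/\mathcal T_0(q)$ for $q<\frac14$, and $\hat v\to0$ for $q>\frac14$.*

*(c) Let $K\uparrow K_c$ with $\Delta^2|\log\Delta|\ll T\ll\Delta^{3/2}$. Uniformly for $q$ in compact subsets of $(0,1)$,*

$$\frac1{\hat v}\sim\mathcal T_0(q)+\frac{\sqrt{\pi\vartheta}}{q^{1/4}(1-q)}\exp\frac{(2\sqrt q-1)(1+\sqrt q)^2}{3\vartheta}. \tag{5}$$

*The same statements hold for (2), with $K\uparrow K_c$ replaced by $\alpha\uparrow\alpha_c$, where $\alpha_c$ is the critical damping.*

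The ratio $1/\log3$ comes from $\mathcal T_0(0)=1$ and $\mathcal T_0(\frac14)=\log3$. Theorem 2.1 is a consequence of the general Theorem 5.1 below.

## 3. A simple example

Consider $dx=(x^2-\nu)\,dt+\sqrt{2D}\,dW$, restarted at $\xi$ whenever it reaches $+\infty$. One turn takes the mean time $\mathcal T(\nu,\xi,D)$. Write $u(x)=\mathcal T(\nu,x,D)$ and $w=-u'$. Then

$$Dw'+(x^2-\nu)w=1,\qquad w(x)=\frac1D\int_0^\infty e^{-s(x^2-xs+s^2/3-\nu)/D}\,ds. \tag{6}$$

Thus $\mathcal T$ increases with $\nu$ and decreases with $\xi$. For $\xi>0$,

$$\mathcal T(\nu,\xi,D)=\xi^{-1}\,\mathcal T(\nu/\xi^2,1,D/\xi^3). \tag{7}$$

Since $x^2-xs+s^2/3\ge x^2/4$, we also have

$$w(x)\le(x^2/4-\nu)^{-1}\quad\text{whenever } x^2>4\nu. \tag{8}$$

**Lemma 3.1.** *If $|\nu|\le2\ell^2$ and $D\le\ell^3$, then $w(x)\le8/x^2$ for $|x|\ge4\ell$. For all $x$,*

$$u(x)\ge\frac c{|x|+\ell},\qquad w(x)\le\frac{C\ell^2}D\,u(x),\qquad u(x)\le\frac C\ell\,e^{C\ell^3/D}.$$

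*Proof.* The first claim follows from (8). Restricting (6) to $s\le D/(x^2+\ell^2)\le\ell$ gives $w\ge c/(x^2+\ell^2)$, and hence the lower bound on $u$.

For $|x|\ge4\ell$ these bounds give $w/u\le C/\ell\le C\ell^2/D$. For $|x|\le4\ell$, (6) gives $Dw'\ge-C\ell^2w$ on $[x,x+D/\ell^2]$. Therefore $u(x)\ge c\,w(x)D/\ell^2$.

The last bound follows by integrating $w/u$ over $[-4\ell,4\ell]$ and using $w\le8/x^2$ outside this interval. ∎

**Lemma 3.2.** *As $\vartheta\to0$, $\mathcal T(q,1,\vartheta)\to\mathcal T_0(q)$ locally uniformly in $q<\frac14$. On compact subsets of $0<q<1$, $\mathcal T(q,1,\vartheta)$ equals the right side of (5) times $1+O(\vartheta)$.*

*Proof.* The first claim follows from (6) by dominated convergence, using (8).

For the second, split the inner integral in (4) at $z=\sqrt q$. By Laplace's method at the endpoint $z=x$, the part $z>\sqrt q$ contributes $(1+O(\vartheta))/(x^2-q)$ to $w(x)$, uniformly in $x\ge1$.

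The part $z<\sqrt q$ contributes to $\mathcal T$ a product of two Laplace integrals, concentrated at $x=1$ and $z=-\sqrt q$:

$$\frac1\vartheta\cdot\frac{\vartheta}{1-q}\,e^{U(1)/\vartheta}\cdot\sqrt{\frac{\pi\vartheta}{\sqrt q}}\;e^{-U(-\sqrt q)/\vartheta}\,(1+O(\vartheta)).$$

Finally, $U(1)-U(-\sqrt q)=\frac13(2\sqrt q-1)(1+\sqrt q)^2$. ∎

So the jump occurs when the reinjection point is level with the bottom of the well, that is, when $\xi=2\sqrt\nu$.

This explains the discrepancy with (3). That equation assumes that trapping is caused by a displacement during the fast excursion, at a cost quadratic in $\xi-\sqrt\nu$. It is cheaper to climb slowly from $\xi$ back to the saddle $\sqrt\nu$. The cost is then $U(\sqrt\nu)-U(\xi)$, which is cubic in the small quantities.

## 4. The phase portrait at zero temperature

Set $f=1$, $T=0$, $\theta=-2\phi$, $k=K/2$ and $p=1-\cos r$. After a constant rescaling of time, (1) becomes

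$$\dot r=\alpha p+k\sin\theta,\qquad\dot\theta=2p-2\alpha k\sin\theta,$$

with both variables taken modulo $2\pi$. The fixed points are $z_*=(0,0)$ and $z^*=(0,\pi)$. The point $z_*$ is a nondegenerate saddle-node with strong stable direction $(1,-2\alpha)$. The symmetry $(r,\theta,t)\mapsto(-r,\pi-\theta,-t)$ exchanges the two points.

**Proposition 4.1.** *For every $\alpha>0$ there is a $K_c$ at which the unstable separatrix $\Gamma$ of $z_*$ returns to $z_*$ along the strong stable manifold, winding once in $r$ and not in $\theta$. At $K_c$, every orbit outside the mirror image of $\bar\Gamma=\Gamma\cup\{z_*\}$ tends to $\bar\Gamma$. For $K$ slightly below $K_c$, the separatrix returns above the strong stable manifold.*

*Proof.* In the strip $0<\theta<\pi$ we have $\dot r>0$ and

$$\frac{d\theta}{dr}=F_k(r,\theta)=-2\alpha+\frac{2(1+\alpha^2)p}{\alpha p+k\sin\theta}.$$

For $0<r<2\pi$, extend $F_k$ outside the strip by its boundary value $2/\alpha$. The extension is bounded, locally Lipschitz and nonincreasing in $k$.

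Let $\theta_u$ be the solution given by the unstable separatrix of $(0,0)$. Let $\theta_s$ be the solution given by the strong stable manifold of $(2\pi,0)$. Both depend continuously on $k$, and

$$\theta_u(r)=\frac{r^2}{2\alpha k}+O(r^3),\qquad\theta_s(2\pi-t)=2\alpha t-\frac{1+\alpha^2}{4\alpha k}\,t^2+O(t^3).$$

By these expansions and the comparison principle, $m(k)=\theta_u(\pi)-\theta_s(\pi)$ is strictly decreasing. As $k\to0$, we have $F_k\to2/\alpha$, so $m(k)\to4\pi/\alpha$.

For large $k$, consider the curve $\theta=\min(1,\alpha)\sin(r/2)$. On it $F_k\le-2\alpha+C/k$, so solutions cross it only downward. The expansions then place $\theta_u$ below the curve and $\theta_s$ above it, so $m(k)<0$.

Hence $m$ has a unique zero $k_c$, and $m>0$ for $k<k_c$. The lines $\theta=0$ and $\theta=\pi$ are crossed only upward, so $\theta_u>0$ and $\theta_s<\pi$. At $k_c$ the common graph $\Gamma(r)$ therefore lies in the strip and is a true orbit. Put $K_c=2k_c$.

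It remains to find the basin. The mirror loop $\Gamma^*(r)=\pi-\Gamma(2\pi-r)$ lies above $\Gamma$. Between the two loops, write $\theta=(1-s)\Gamma+s\Gamma^*$. Since $F_k$ is strictly convex in $\theta\in[0,\pi]$ for $0<r<2\pi$,

$$(\Gamma^*-\Gamma)\frac{ds}{dr}=F_k(r,\theta)-(1-s)F_k(r,\Gamma)-sF_k(r,\Gamma^*)<0.$$

So $s$ is a strict Lyapunov function in this annulus, and its orbits tend to $\bar\Gamma$.

Now consider the other annulus. By symmetry, only the mirror loop contains orbits converging to $z^*$. An orbit in the strip above $\Gamma^*$ moves to the right and cannot pass $r=2\pi$, so it crosses $\theta=\pi$. In $\pi\le\theta\le2\pi$ we have $\dot\theta>0$ away from the fixed points. The orbit therefore tends to $z_*$ or enters the region under $\Gamma$. In that region it is trapped, moves to the right, and tends to $z_*$. ∎

For (2) we use the classical counterpart [3, 13]. There is an $\alpha_c>0$ such that, at $f=1$, the separatrix returns along the strong stable manifold for $\alpha=\alpha_c$, and passes above it for $\alpha<\alpha_c$.

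At $\alpha_c$ every orbit of (2) tends to this loop. Indeed, forward orbits are bounded and the flow contracts area. A periodic orbit would bound an invariant region of positive finite area, either alone or together with the loop, so there is none. The Poincaré–Bendixson theorem gives the claim.

## 5. The general case at non-zero temperature

### 5.1 Setting and statement

On a flat torus or cylinder $M$ of dimension $d\ge2$, consider

$$dZ=b_\lambda(Z)\,dt+\sigma G_\lambda\,dW.$$

The drift $b_\lambda$ and the constant matrix $G_\lambda$ are smooth and depend smoothly on a vector parameter $\lambda$ near $0$. Let $L$ be the generator and $\mathsf P$ a stationary law. We write $\langle F\rangle_E=\int_EF\,d\mathsf P$.

**(H1)** The field $b_0$ has a nondegenerate saddle-node $z_*$ whose nonzero eigenvalues have negative real part. The noise acts on the center direction: $G_0^{\mathsf T}n\ne0$ for a left null vector $n$ of the linearization.

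By the reduction theorem [14, Ch. 5], there are local coordinates $(x,y)\in\mathbb R\times\mathbb R^{d-1}$ in which the drift reads $\dot x=g(x)$, $\dot y=h(x,y)$, with $h(x,0)=0$. They can be taken $C^5$ jointly in the point and $\lambda$. After an affine change depending on $\lambda$,

$$g(x)=x^2-\nu(\lambda)+O(|x|^3),\qquad y\cdot h(x,y)\le-\kappa|y|^2,\qquad\kappa>0.$$

**(H2)** At $\lambda=0$ the unstable separatrix $\Gamma$ returns to $z_*$ inside the strong stable manifold $\{x=0\}$. A linear form $\Lambda$ on $\mathbb R^d$ increases by $1$ along a lift of $\Gamma$.

**(H3)** For every neighborhood $\mathcal A$ of $\bar\Gamma$ there is a $c>0$ such that $\langle1+|\Lambda(b)|\rangle_{M\setminus\mathcal A}\le e^{-c/\sigma^2}$ for all small $\lambda$ and $\sigma$.

We verify (H3) in Section 6. The mean number of turns per unit time is $v=\langle\Lambda(b)\rangle_M$.

Fix a small $\delta>0$ such that, in the box $|x|,|y|<6\delta$, the loop consists of the segment $\{y=0,\ x\ge0\}$ and one half-orbit in $\{x=0\}$. Follow the deterministic orbit of $(2\delta,0)$ around the loop. Let $\xi(\lambda)$ be its $x$-coordinate when it returns to $|y|=2\delta$. Put

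$$D=\frac{\sigma^2}2\,|G^{\mathsf T}\nabla x|^2\Big|_{x=y=0},\qquad\ell=|\nu|^{1/2}+|\xi|+D^{1/3},\qquad\omega=\ell^2+\sigma|\log\sigma|^{1/2}.$$

Then $D\asymp\sigma^2$, $\sigma^2\le C\ell^3$, and $\omega\ll\ell$.

**Theorem 5.1.** *Under (H1)–(H3) there is a $C$ such that, for all small $\lambda$ and $\sigma>0$,*

$$\frac{1-C\sqrt\ell}{\mathcal T(\nu+C\ell^3,\ \xi-C\omega,\ D)}\;\le\;v\;\le\;\frac{1+C\sqrt\ell}{\mathcal T(\nu-C\ell^3,\ \xi+C\omega,\ D)}.$$

No relation between $\nu$, $\xi$ and $\sigma$ is assumed.

Below, $c$ and $C$ are positive constants independent of $\lambda$ and $\sigma$. The symbol $\mathfrak e$ denotes any quantity bounded in modulus by $Ce^{-c/\sigma^2}$. Since $\ell$ is small, multiplying by $\sigma^{-C}e^{C\ell^2/\sigma^2}$ preserves this class.

### 5.2 The flux around the loop

Let $N$ be a fixed thin neighborhood of $\bar\Gamma$. Multiplying $F$ by a cutoff supported in $N$, and using stationarity and (H3), gives

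$$|\langle LF\rangle_N|\le\|F\|_{C^2(N)}\,\mathfrak e. \tag{9}$$

Cover $N$ by a local piece and a tube:

$$N_0=N\cap\{x<5\delta,\ |y|<5\delta\},\qquad N_1=N\setminus\{x\le\delta,\ |y|\le\delta\}.$$

They overlap in two disjoint sets, $N_{\rm out}=N_0\cap\{x>\delta\}$ and $N_{\rm in}=N_0\cap\{|y|>\delta\}$.

The tube lies in a flow box. It therefore carries functions $\tau$ and $X$, uniformly bounded in $C^2$, such that

$$b\cdot\nabla\tau=1,\qquad b\cdot\nabla X=g(X),\qquad X=x\ \text{ on }N_{\rm in}.$$

We can make $|X|$ as small as we wish by taking $N$ thin and $\lambda$ small. Since $g(\xi)=O(\ell^2)$, we have $X=\xi+O(\ell^2)$ along the orbit that defines $\xi$. Hence

$$|X-\xi|\le C(|y|+\ell^2)\quad\text{on }N_{\rm out}. \tag{10}$$

We need cutoffs $\chi$ equal to $1$ on $N\setminus N_1$ and to $0$ on $N\setminus N_0$, for which $L\chi$ has a definite sign on each overlap. Given a level $a$, put $\varphi=a^2-|y|^2$ on $N_{\rm in}$ and $\varphi=a-x$ on $N_{\rm out}$. Let $\chi=S(\gamma\varphi/\sigma^2)$, where $S(t)=1/(1+e^{-t})$. Then

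$$L\chi=\frac\gamma{\sigma^2}\Big(S'\,L\varphi+\frac\gamma2S''\,|G^{\mathsf T}\nabla\varphi|^2\Big).$$

Here $|S''|\le S'$, while $L\varphi\ge c$ on $N_{\rm in}$ and $L\varphi\le-c$ on $N_{\rm out}$. For a small fixed $\gamma$ it follows that

$$c|\nabla\chi|\le\pm L\chi\le C\sigma^{-2}, \tag{11}$$

with the sign $+$ on $N_{\rm in}$ and $-$ on $N_{\rm out}$.

Modify $\chi$ by $\mathfrak e$ in $C^2$, keeping $0\le\chi\le1$, so that it is exactly $0$ or $1$ wherever $x$, respectively $|y|$, differs from $a$ by more than $\delta/4$. Then (11) holds up to $\mathfrak e$. Let $\chi_1$ and $\chi_2$ be the cutoffs with $a=3\delta/2$ and $a=4\delta$.

We also fix a smooth cutoff $\chi_*$, independent of $\sigma$. It decreases from $1$ to $0$ as $x$, respectively $|y|$, runs from $2\delta$ to $3\delta$. Put

$$\varrho=|x|+|y|+\ell,\qquad\mathcal R=(N_0\cap\{x\ge4\ell\})\cup\operatorname{supp}(1-\chi_*).$$

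**Lemma 5.2.** *For $\chi=\chi_1$ and $\chi=\chi_2$,*

$$\langle|L\chi|\rangle_{N_{\rm in}}=v+\mathfrak e,\qquad\langle|L\chi|\rangle_{N_{\rm out}}=v+\mathfrak e.$$

*Moreover,*

$$\mathsf P(\mathcal R)\le C\ell^{-2}v+\mathfrak e,\qquad\langle\varrho^2\rangle_{N_0}+\langle1-\chi_2\rangle_N\le C(v+\ell^2).$$

*Proof.* Lifting $N_0$ and $N_1$ to $\mathbb R^d$, the form $\Lambda$ defines functions $\Lambda_0$ and $\Lambda_1$. We may take $\Lambda_1=\Lambda_0$ on $N_{\rm out}$ and $\Lambda_1=\Lambda_0+1$ on $N_{\rm in}$. Then

$$L\big(\chi\Lambda_0+(1-\chi)\Lambda_1\big)=\Lambda(b)-1_{N_{\rm in}}L\chi.$$

Apply (9) to this function and to $\chi$. Together with (11), this gives the first two claims. In particular $|v|=v+\mathfrak e$, so we need not distinguish $v$ from $|v|$ in the estimates.

Next let $F$ be uniformly bounded in $C^1(N_0)$, with $\|F\|_{C^2}\le\sigma^{-C}$. Apply (9) to $\chi_1F+(1-\chi_1)\tau$. By (11), the terms containing derivatives of $\chi_1$ are bounded by $C|L\chi_1|+\mathfrak e$. Since $L\tau\ge\frac12$,

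$$\langle\chi_1LF\rangle_N+\tfrac12\langle1-\chi_1\rangle_N\le Cv+\mathfrak e.$$

First choose $F=F(x)$ convex, with $F'=0$ for $x\le3\ell$ and $F'=1$ for $x\ge4\ell$. Then $LF\ge F'(g-C\sigma^2)\ge c\ell^21_{x\ge4\ell}$. Since $\chi_1=0$ on $\operatorname{supp}(1-\chi_*)$, this bounds $\mathsf P(\mathcal R)$.

Then choose $F=x-|y|^2$, for which $LF\ge c\varrho^2-C\ell^2$. Since $1-\chi_2\le1-\chi_1$, this gives the last claim. ∎

### 5.3 The reinjection density

Define the incoming flux $dJ=1_{N_{\rm in}}|L\chi_2|\,d\mathsf P$. It has total mass $v+\mathfrak e$. The next lemma shows that it concentrates near $\xi$ relative to this mass, even when $v$ is exponentially small.

**Lemma 5.3.** $\displaystyle\int e^{c(x-\xi)^2/\sigma^2}\,dJ\le\sigma^{-C}e^{C\ell^4/\sigma^2}\,v+\mathfrak e.$

*Proof.* Put $t=(x-4\ell)_+$ and, for a small constant $\varepsilon_0$,

$$V_0=t^4|y|^2,\qquad V_1=\varepsilon_0e^{-\tau}(X-\xi)^2,\qquad V=\chi_*V_0+(1-\chi_*)V_1.$$

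We claim that

$$b\cdot\nabla V\le-cV+C\ell^4\quad\text{on }N. \tag{12}$$

Where $t>0$ we have $g\le C(t^2+\ell^2)$. For small $\delta$, Young's inequality then gives $4t^3g\le\kappa t^4+C\ell^8$. Hence $b\cdot\nabla V_0\le-\kappa V_0+C\ell^8$.

Similarly, $|g(X)|\le C((X-\xi)^2+\ell^2)$ and $|X-\xi|$ is small. Hence $b\cdot\nabla V_1\le-\frac12V_1+C\ell^4$.

The remaining term is $(V_0-V_1)\,b\cdot\nabla\chi_*$, and we check it on each overlap.

- On $N_{\rm out}$ we have $b\cdot\nabla\chi_*\le0$ and $V_0\ge(\delta/2)^4|y|^2$. By (10), $V_1\le V_0+C\ell^4$ if $\varepsilon_0$ is small.
- On $N_{\rm in}$ we have $b\cdot\nabla\chi_*\ge0$ and $t\le|x-\xi|$. Thus $V_0\le V_1$ if $N$ is thin enough. We fix $N$ after $\varepsilon_0$.

This proves (12).

The function $V$ vanishes outside $\mathcal R$. It is nonnegative with bounded second derivatives on a neighborhood of $\bar N$, so $|\nabla V|^2\le CV$. For a small fixed $\gamma'$, the function $E=e^{\gamma'V/\sigma^2}$ therefore satisfies

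$$LE\le\frac{\gamma'}{\sigma^2}\,E\,\big(-cV+C(\ell^4+\sigma^2)\big)1_{\mathcal R}.$$

Decreasing $\gamma'$ if necessary, (9) gives $\langle LE\rangle_N=\mathfrak e$. Split $\mathcal R$ according to whether $cV$ exceeds $2C(\ell^4+\sigma^2)$. This yields

$$\langle E\rangle_{\mathcal R}\le Ce^{C\ell^4/\sigma^2}\,\mathsf P(\mathcal R)+\mathfrak e.$$

On the support of $J$ we have $V=V_1\ge c(x-\xi)^2$ and $dJ\le C\sigma^{-2}d\mathsf P$. Now apply Lemma 5.2, with $\ell^{-2}\le\sigma^{-C}$. ∎

### 5.4 The slow passage

For constants $B_1$ and $B_2$, define on $N_0$

$$\psi=\sqrt{|y|^2+\ell^2},\qquad Y_\pm=x\mp B_1\ell^2\psi,\qquad\nu_\pm=\nu\pm B_2\ell^3.$$

Let $u_\pm=\mathcal T(\nu_\pm,\cdot\,,D)$ and $w_\pm=-u_\pm'$. The small tilt in $Y_\pm$ uses the contraction in $y$ to compensate for the dependence of the noise coefficient on $y$.

**Lemma 5.4.** *One can choose $B_1$ and $B_2$ so that, on $N_0$,*

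$$-Lu_+(Y_+)\ge1-C\varrho,\qquad-Lu_-(Y_-)\le1+C\varrho.$$

*Proof.* We drop the subscripts on $Y$, $u$ and $w$, and take $\ell$ so small that $B_1\ell\le1$ and $B_2\ell\le1$. Put

$$\hat a=\frac{\sigma^2|G^{\mathsf T}\nabla Y|^2}{2D}=1+O(\varrho).$$

By (6), $-Lu(Y)=\hat a+w(Y)\beta$, where $\beta=LY-\hat a(Y^2-\nu_\pm)$. Expanding,

$$\beta=(Lx-x^2+\nu)+(x^2-Y^2)+(1-\hat a)(Y^2-\nu_\pm)\pm B_2\ell^3\mp B_1\ell^2L\psi.$$

We use the estimates

$$Lx-x^2+\nu=O(|x|^3+\ell^3),\qquad|x-Y|\le B_1\ell^2,\qquad-C\varrho\le L\psi\le-\kappa|y|+C\ell.$$

The last one follows from $|y|^2/\psi\ge|y|-\ell$ and $\sigma^2|\nabla^2\psi|\le C\ell^2$.

If $|Y|\le4\ell$, these give

$$\pm\beta\ge(B_1\kappa-C)\,\ell^2|y|+\big(B_2-C(1+B_1)\big)\ell^3,$$

with $C$ independent of $B_1$ and $B_2$. Choose $B_1$ and then $B_2$ so that the right side is nonnegative. The term $w\beta$, which may be exponentially large here, then has the required sign.

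If $|Y|\ge4\ell$, the same estimates give $|\beta|\le CY^2\varrho$. Lemma 3.1 gives $w(Y)\le8/Y^2$, so $|w\beta|\le C\varrho$. ∎

### 5.5 Proof of Theorem 5.1

By Lemma 3.1 and (6), the function $\chi_2u_\pm(Y_\pm)$ has $C^2$ norm at most $\sigma^{-C}e^{C\ell^3/\sigma^2}$. So (9) gives

$$\langle-\chi_2Lu(Y)\rangle_N=\big\langle u(Y)L\chi_2-\sigma^2w(Y)\,G^{\mathsf T}\nabla Y\cdot G^{\mathsf T}\nabla\chi_2\big\rangle_N+\mathfrak e.$$

On $N_{\rm out}$ both $u$ and $w$ are bounded. By (11) and Lemma 5.2, this region contributes $O(v)+\mathfrak e$. On $N_{\rm in}$, Lemma 3.1 gives $\sigma^2w\le C\ell^2u$. Using (11) again,

$$\langle-\chi_2Lu_\pm(Y_\pm)\rangle_N=(1+O(\ell^2))\int u_\pm(Y_\pm)\,dJ+O(v)+\mathfrak e. \tag{13}$$

We have $|Y_\pm-x|\le B_1\ell^2$ and $\omega^2\ge\ell^4+\sigma^2|\log\sigma|$. For any fixed $C_0$, Lemma 5.3 therefore provides a $C_1$ such that

$$\int_{|Y_\pm-\xi|>C_1\omega}e^{C_0\ell^2|Y_\pm-\xi|/\sigma^2}\,dJ\le\sigma v+\mathfrak e.$$

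The functions $u_\pm$ are decreasing, and by Lemma 3.1 their logarithms are Lipschitz with constant $C_0\ell^2/\sigma^2$ for a suitable $C_0$. Put

$$\mathcal T_+=u_+(\xi-C_1\omega),\qquad\mathcal T_-=u_-(\xi+C_1\omega).$$

Then

$$\int u_+(Y_+)\,dJ\le(1+\sigma)\,v\,\mathcal T_++\mathfrak e,\qquad\int u_-(Y_-)\,dJ\ge(1-\sigma)\,v\,\mathcal T_--\mathfrak e.$$

Since $\mathcal T_\pm\ge c/\ell$, the term $O(v)$ in (13) is $O(\ell\,v\,\mathcal T_\pm)$. We bound the left side of (13) with Lemmas 5.4 and 5.2, the Cauchy–Schwarz inequality, and the fact that $v$ is bounded. The result is

$$(1+C\ell)\,v\,\mathcal T_+\ge1-C\sqrt{v+\ell^2},\qquad(1-C\ell)\,v\,\mathcal T_-\le1+C\sqrt{v+\ell^2}.$$

The second inequality implies $v\le C\ell$. Both square roots are therefore $O(\sqrt\ell)$. The monotonicity of $\mathcal T$ lets us use a single constant $C$ throughout. ∎

## 6. Global aspects

### 6.1 Concentration on the loop

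**Lemma 6.1.** *Assume (H1) and (H2). Then (H3) holds if $M$ is a torus, $G_0$ is invertible, and the basin of $\bar\Gamma$ is dense. It also holds for (2) near $f=1$, $\alpha=\alpha_c$.*

*Proof.* First, $\bar\Gamma$ is asymptotically stable for $b_0$. A nearby orbit entering the box with $x\le0$ tends to $z_*$. One entering with small $x>0$ stays in the box for a time at least $c/x$. It leaves with $|y|\le Ce^{-c/x}$, and so returns within $Ce^{-c/x}\le x/2$ of $\Gamma$.

Consequently $\bar\Gamma$ has arbitrarily small open neighborhoods $\mathcal A$ whose closure is mapped into $\mathcal A$ by the time-one flow. Gronwall's inequality and Gaussian tail bounds give, for small $\lambda$ and $\sigma$,

$$\sup_{z\in\mathcal A}\Pr\nolimits_z(Z_1\notin\mathcal A)\le e^{-c_0/\sigma^2}.$$

In the torus case, choose a finite $\varepsilon$-dense subset of the basin. From any $z$, a control of size $O(\varepsilon)$ steers the flow of $b_0$ to this set in unit time. The free flow then brings it into $\mathcal A$ by an integer time $n=n(\varepsilon)$. By Girsanov's formula,

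$$\Pr\nolimits_z(Z_n\in\mathcal A)\ge e^{-C\varepsilon^2/\sigma^2},$$

uniformly in $z$, once $\lambda$ and $\sigma$ are small depending on $\varepsilon$.

For the stationary process, the probabilities of entering and of leaving $\mathcal A$ between times $0$ and $n$ are equal. Hence

$$\mathsf P(M\setminus\mathcal A)\le n\,e^{(C\varepsilon^2-c_0)/\sigma^2}.$$

A small $\varepsilon$ gives (H3).

For (2), variation of constants shows that the stationary $\dot r$ is a centered Gaussian of variance $T$ plus a term bounded by $3/\alpha$. So the region $|\dot r|>R$ is negligible in the sense of (H3) when $R$ is large. By Section 4, the flow of $b_0$ maps the compact set $|\dot r|\le R$ into $\mathcal A$ in a fixed time. Gronwall's inequality and stationarity complete the proof. ∎

### 6.2 Proof of Theorem 2.1

Take $\sigma^2=T$, $\Lambda=r/2\pi$, and $\lambda=(f-1,K-K_c)$. For (2), take $\lambda=(f-1,\alpha-\alpha_c)$ instead. Section 4 and Lemma 6.1 give (H1)–(H3), and $\bar v=2\pi v$.

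Put $\zeta=\alpha r-\phi$ for (1), and $\zeta=\alpha r+\dot r$ for (2). In both cases $\dot\zeta=f-\cos r+\eta_1$, and $\zeta=\alpha r+O(r^2)$ on the center manifold at $f=1$. Thus $x=\zeta/(2\alpha^2)$ to first order, and

$$\nu=\frac{1-f}{2\alpha^2}\big(1+O(|1-f|)\big),\qquad D=\frac T{4\alpha^3}\big(1+O(|1-f|)\big).$$

Also $\xi=\xi_0+O(|1-f|)$, where $\xi_0$ is the value at $f=1$. By Section 4, $\xi_0>0$ for $K$ slightly below $K_c$, and $\xi_0\to0$ as $K\uparrow K_c$.

For $f<1$ the saddle lies at $x_H=\sqrt\nu+O(\nu)$. Its unstable manifold leaves along $y=0$, and its local stable manifold is $\{x=x_H\}$. The homoclinic condition is therefore $\xi=x_H$. As an equation for $\sqrt{1-f}$, it has a unique small solution $\sqrt\Delta$, and

$$\xi_0=\frac1\alpha\sqrt{\frac\Delta2}\,\big(1+O(\sqrt\Delta)\big).$$

For $|q|\le2$ and bounded $\vartheta$ we have $\ell\asymp\sqrt\Delta$. Put $\varepsilon=\sqrt\Delta+\sqrt{T|\log T|/\Delta}$, which tends to $0$ with $\Delta$. Theorem 5.1 and the scaling (7) give

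$$\frac{1-C(\Delta^{1/4}+\varepsilon)}{\mathcal T(q+C\varepsilon,1,\vartheta_+)}\le\hat v\le\frac{1+C(\Delta^{1/4}+\varepsilon)}{\mathcal T(q-C\varepsilon,1,\vartheta_-)},\qquad\vartheta_\pm=\vartheta\,(1+O(\varepsilon)).$$

In case (a), $\varepsilon\to\sqrt\Delta$ as $T\to0$. The claims follow from Lemma 3.2 and the monotonicity of $\mathcal T$ in its first argument.

In case (b), $\varepsilon\to0$. The same facts apply, together with the continuity of $\mathcal T$.

In case (c), the condition $T\gg\Delta^2|\log\Delta|$ gives $\varepsilon/\vartheta\to0$. The shifts then change the exponent in Lemma 3.2 by $o(1)$, which proves (5). ∎

### 6.3 Remarks

The result accounts for the crossing of force-velocity curves reported in [1, 2]. By Lemma 3.2,

$$\mathcal T(\tfrac14,1,\vartheta)=\log3+\tfrac43\sqrt{2\pi\vartheta}+O(\vartheta).$$

Compare the limiting curves at $\vartheta$ and $2\vartheta$, with $\vartheta$ small. The colder wall is faster at $q=\frac14$, and slower at any fixed $q\in(\frac14,1)$. So the curves cross at a point that tends to $\frac14$ as $\vartheta\to0$.

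Theorem 5.1 also applies to loops of the other winding types discussed in [1], whenever they satisfy (H1)–(H3). We have verified these hypotheses only for the type $(1,0)$.

At fixed $K$, Theorem 2.1(a) confines the transition to an interval of forces of width $O(\Delta^{3/2})$ around $1-\Delta/4$. We have not shown that this interval reduces to a single point at fixed $K$. In the regime of Proposition 5.1 of [1], where both $\Delta$ and $\vartheta$ are small, part (b) gives a sharp step at $q=\frac14$.
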